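\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On rigidity of circle patterns via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ucking showed that a locally finite circle pattern covering the plane is
determined up to similarity by its combinatorics and its intersection angles,
if these angles are bounded away from $0$. We give a short proof which uses
only the maximum principle and the non-planarity of $K_{3,3}$. The angle bound
may be replaced by the weaker assumption that the discs of one of the two
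patterns do not accumulate. We also include short proofs of her rigidity
theorem in the unit disc and of her convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

The only conformal homeomorphisms of the complex plane are the similarities,
and those of the unit disc $\D$ are the hyperbolic isometries. A pair of circle
patterns with equal combinatorics and equal intersection angles is a discrete
model of a conformal map, and B\"ucking~\cite{Bu} proved that both facts
persist in this model. The case of the plane is much the harder one. The main
purpose of this article is to give it an elementary proof.

We work in the setting of~\cite{Bu}. A \emph{b-quad-graph} $\mathscr D$ is a
strongly regular cell decomposition of a part of $\C$ into oriented
quadrilaterals, with vertices colored alternately white and black. Strong
regularity implies that two faces share at most one vertex or one edge. The
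white vertices and the diagonals joining them form a planar graph $G$, whose
edges correspond to the faces of $\mathscr D$. A labelling
$\alpha:E(G)\to(0,\pi)$ is \emph{admissible} if its values around each interior
black vertex add up to $2\pi$.

An \emph{embedded circle pattern} $\mathscr C$ for $\mathscr D$ and $\alpha$
realizes $\mathscr D$, with its orientation, by kites with disjoint interiors.
Each white vertex $v$ becomes the center $c(v)$ of a closed disc $B(v)$ of
radius $r(v)$, whose boundary passes through the adjacent black vertices. The
kite of an edge $e=[v,w]$ consists of two mirror image triangles, its
\emph{half-kites}. Each of them has the vertices $c(v)$, $c(w)$ and a black
vertex, and its angle at the black vertex is the \emph{exterior intersection
angle} $\alpha_e$. The pattern is \emph{locally finite} in $\C$ or $\D$ if each
compact subset meets only finitely many kites. Objects belonging to a second
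pattern $\widetilde{\mathscr C}$ carry a tilde.

\begin{theorem}[Rigidity in the disc, {\cite[Theorem~1.1]{Bu}}]\label{thmHyp}
Suppose that two embedded circle patterns $\mathscr C$ and
$\widetilde{\mathscr C}$ for $\mathscr D$ and $\alpha$ lie in $\D$ and are
locally finite there, and that the kites of each cover $\D$. Then a hyperbolic
isometry maps $\mathscr C$ to $\widetilde{\mathscr C}$.
\end{theorem}

Our proof, in Section~\ref{secHyp}, is that of He~\cite{He} and B\"ucking,
except that the underlying Schwarz lemma is obtained without a variational
principle. We now state the main theorem. Case~(a) is
\cite[Theorem~1.2]{Bu}.

\begin{theorem}[Rigidity in the plane]\label{thmEuc}
Suppose that two embedded circle patterns $\mathscr C$ and
$\widetilde{\mathscr C}$ for $\mathscr D$ and $\alpha$ are locally finite in
$\C$, and that the kites of each cover $\C$. Assume that
\begin{enumerate}
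\item[(a)] $\alpha\geq\alpha_0$ for some constant $\alpha_0>0$, or, more
generally, that
\item[(b)] each compact subset of $\C$ meets only finitely many discs
$\widetilde B(v)$.
\end{enumerate}
Then a Euclidean similarity maps $\mathscr C$ to $\widetilde{\mathscr C}$.
\end{theorem}

Condition (b) puts no restriction on the angles. It holds, for example, if the
radii of $\widetilde{\mathscr C}$ are bounded.

For circle packings, rigidity in the plane is due to Rodin and
Sullivan~\cite{RS} for bounded degree and to Schramm~\cite{Sch} in general.
Schramm's topological method was recast in terms of the fixed point index
in~\cite{HS93} and extended to thin configurations of overlapping discs
in~\cite{Mi}. He~\cite{He} treated triangulated patterns with exterior angles
in $[\pi/2,\pi]$ analytically. He bounds $\tilde r/r$ by means of vertex
extremal length, joins the two patterns by a family of immersed patterns, and
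shows that the associated electrical networks are recurrent. The proof
in~\cite{Bu} follows this scheme. Ge, Yu and Zhou~\cite{GYZ} later obtained
rigidity for bounded degree under additional angle conditions, also through a
Liouville theorem for discrete harmonic functions.

The proof in Section~\ref{secEuc} needs none of these three steps. We move
$\widetilde{\mathscr C}$ by a M\"obius transformation so that three discs
through a common black vertex coincide with their partners in $\mathscr C$. If
this transformation does not fix $\infty$, then the Schwarz lemma forces the
quotient of the radii to tend to infinity. By the maximum principle, the
vertices where the quotient exceeds $1$ then form a connected set, and so do
those where it is less than $1$. In a planar graph this is incompatible with
three vertices of one face lying on the level~$1$. The normalization of three
discs is familiar from the topological proofs cited above, and the final
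planarity argument is borrowed from the proof of Tutte's spring embedding
theorem~\cite{Tu}. What we add is their combination with the Schwarz lemma.

\medskip

The remaining main result of~\cite{Bu} concerns convergence. Given two embedded
patterns for $\mathscr D$ and $\alpha$, let $f^\Diamond$ be the homeomorphism
which maps each half-kite of $\mathscr C$ affinely to the corresponding
half-kite of $\widetilde{\mathscr C}$. A pattern is \emph{convex $q$-bounded}
if each kite is convex and the ratio of its diagonals lies in $[1/q,q]$.

\begin{theorem}[Convergence, {\cite[Theorem~1.4]{Bu}}]\label{thmConv}
Let $D,\widetilde D\subset\C$ be bounded simply connected domains, $p_0\in D$,
$q>1$ and $\delta_n\searrow0$. For each $n$ let $\mathscr C_n$ and
$\widetilde{\mathscr C}_n$ be embedded convex $q$-bounded circle patterns with
the same labelling for a finite b-quad-graph which decomposes a closed disc.
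Denote the unions of their kites by $\mathscr S_n\subset D$ and
$\widetilde{\mathscr S}_n\subset\widetilde D$. Assume that
\begin{enumerate}
\item[(i)] all radii of $\mathscr C_n$ are smaller than $\delta_n/2$;
\item[(ii)] every point of $\partial\mathscr S_n$ is within $\delta_n$ of
$\partial D$, and every point of $\partial\widetilde{\mathscr S}_n$ is within
$\delta_n$ of $\partial\widetilde D$;
\item[(iii)] $p_0\in\mathscr S_n$, and the points $f_n^\Diamond(p_0)$ stay in a
compact subset of $\widetilde D$.
\end{enumerate}
Then some subsequence of $(f_n^\Diamond)$ converges locally uniformly in $D$ to
a conformal homeomorphism $D\to\widetilde D$.
\end{theorem}

Condition (ii) spells out the hypothesis written
$d(\mathscr S_n,\partial D)<\delta_n$ in~\cite{Bu}, in the sense in which it is
used there. The proof, in Section~\ref{secConv}, is independent of the rigidity
theorems. No result of~\cite{Bu} is assumed in this article.

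\section{Local properties of circle patterns}\label{secLocal}

As we shall apply M\"obius transformations, a \emph{disc} will be a closed
round disc in the sphere $\C\cup\{\infty\}$, unless it is called open. If the
boundaries of two discs cross, their exterior intersection angle is the angle
between the inner normals at a crossing point.

\begin{definition}
A \emph{flower} with angles $\alpha_1,\dots,\alpha_m\in(0,\pi)$ consists of a
central disc $B$ and of discs $B_1,\dots,B_m$, the \emph{petals}, such that
$B_j$ meets $B$ at the exterior angle $\alpha_j$ and the arcs
$\partial B\cap B_j$ cover $\partial B$ without overlapping.
\end{definition}

M\"obius transformations map flowers to flowers with the same angles, and a
petal is determined by $B$, its arc and its angle. In a circle pattern, the
disc of an interior vertex $v$ and the discs of its neighbors form a flower,
because its arcs are those subtended by the kites at $c(v)$.

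Let $U$ be either $\C$ with the Euclidean metric or $\D$ with the hyperbolic
metric. For a disc $B$ whose boundary meets $U$, let $k_U(B)$ be the constant
geodesic curvature of $\partial B\cap U$ with respect to the inner normal.
Thus $k_\C(B)$ is $1/r$ for a bounded disc of radius $r$, zero for a
half-plane, and $-1/r$ for the exterior of a circle of radius $r$. If
$B\subset\D$ has hyperbolic radius $r_{\rm hyp}$, then
$k_\D(B)=\coth r_{\rm hyp}>1$. In all other cases $k_\D(B)\leq1$.

Consider a flower with central disc $B=\{|z|\leq\rho\}$, and let $2\varphi_j$
be the central angle of the arc $\partial B\cap B_j$. Then
\begin{equation}\label{eqAngle}
\cot\varphi_j=\frac{\rho\,k_\C(B_j)-\cos\alpha_j}{\sin\alpha_j},
\qquad \sum_{j=1}^m\varphi_j=\pi .
\end{equation}
For a bounded petal the first formula is read off from the half-kite. For a
half-plane it says $\varphi_j=\pi-\alpha_j$. For the exterior of a circle it
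follows by passing to the complementary disc, which replaces $\varphi_j$ and
$\alpha_j$ by $\pi-\varphi_j$ and $\pi-\alpha_j$. If $\rho<1$, we also have
\begin{equation}\label{eqCurv}
k_\D(B_j)=\frac{1-\rho^2}{2}\,k_\C(B_j)+\rho\cos\alpha_j .
\end{equation}
This is the rule $k_\D=(k_\C-\partial_\nu\log\lambda)/\lambda$ for the density
$\lambda=2/(1-|z|^2)$ and the inner normal $\nu$ of $B_j$, evaluated at a point
of $\partial B\cap\partial B_j$.

The following lemma is a form of the usual monotonicity of angles,
compare~\cite[Section~2]{He}.

\begin{lemma}[Maximum principle]\label{lemMax}
Let $(B;B_1,\dots,B_m)$ and $(B';B_1',\dots,B_m')$ be flowers with the same
angles and with $B,B'\subset U$. If $k_U(B')=k_U(B)$ and
$k_U(B_j')\geq k_U(B_j)$ for all $j$, then $k_U(B_j')=k_U(B_j)$ for all $j$.
\end{lemma}

\begin{proof}
After applying isometries of $U$ we have $B=B'=\{|z|\leq\rho\}$. By
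\eqref{eqAngle} and~\eqref{eqCurv}, the angle $\varphi_j$ is a strictly
decreasing function of $k_U(B_j)$. Hence $\varphi_j'\leq\varphi_j$ for all $j$,
and equality holds because both sets of angles add up to $\pi$.
\end{proof}

Now suppose that the kites of a locally finite pattern cover $\C$, and draw the
edges of $G$ as segments between the centers. The faces of $G$ form a locally
finite tiling of $\C$. The face $P(p)$ around a black vertex $p$ is the union
of the half-kites at $p$. Its angle at a corner $c(v)$ is the sum of two
consecutive angles $\varphi_j$ of the flower at $v$. This flower has at least
three petals by strong regularity, so the sum is less than $\pi$. Therefore
\begin{equation}\label{eqConvex}
\parbox{0.85\textwidth}{the faces of $G$ are convex, and each center lies in
the interior of the convex hull of the neighboring centers.}
\end{equation}

A set of vertices is called \emph{connected} if any two of its elements are
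joined by a path of $G$ inside the set. The next lemma is a classical property
of Voronoi diagrams.

\begin{lemma}\label{lemConn}
If the kites of a locally finite embedded pattern cover $\C$, then
$N(b)=\{v: b\in B(v)\}$ is connected for every $b\in\C$.
\end{lemma}

\begin{proof}
Define $F(z)=|z-p|^2-|z-b|^2$ for $z\in P(p)$. This function is affine on each
face. The edge between two faces $P(p)$ and $P(p')$ lies on the perpendicular
bisector of $p$ and $p'$. So $F$ is continuous, and near an interior point of
this edge it is the minimum of the two affine functions. Hence $F$ is concave
on every line which avoids the centers, and by continuity it is concave on
$\C$. Moreover, $F(c(v))=r(v)^2-|c(v)-b|^2$, so $N(b)=\{v:F(c(v))\geq0\}$.

Let $v,w\in N(b)$. Then $F\geq0$ on the segment from $c(v)$ to $c(w)$. This
segment runs through a finite chain of faces. Consecutive faces share a point
with $F\geq 0$ and thus, $F$ being affine on edges, a vertex in $N(b)$. In each
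convex face the vertices with $F\geq0$ are consecutive. This yields a path
from $v$ to $w$ in $N(b)$.
\end{proof}

\section{The Schwarz lemma and rigidity in the hyperbolic plane}\label{secHyp}

Schwarz lemmas for circles go back to Beardon and Stephenson~\cite{BS}. The
following version corresponds to \cite[Lemma~2.3]{He} and to the generalized
maximum principle of \cite[Section~3]{Bu}.

\begin{lemma}[Schwarz lemma]\label{lemSchwarz}
Let $G$ be infinite and connected. Let $(B(v))$ and $(B'(v))$ be two families
of discs which form flowers with the same angles at every vertex of $G$. Let
$U,U'\subset\C$ be bounded open discs. Assume that $W=\{v:B(v)\subset U\}$ is
finite and that $B'(v)\subset U'$ whenever $B(v)$ meets $U$. Then for $v\in W$
the hyperbolic radius of $B'(v)$ in $U'$ is at most that of $B(v)$ in $U$.
\end{lemma}

\begin{proof}
We may assume $U=U'=\D$. Write $k(v)=k_\D(B(v))$ and $k_t(v)=k_\D(tB'(v))$ for
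$0<t\leq1$. For small $t$ we have $k_t>k$ on $W$. If the claim fails, then
$k_1<k$ somewhere on $W$. So there is a $t$ such that $k_t\geq k$ on $W$ with
equality at some $v\in W$.

If $w$ is a neighbor of $v$, then $\partial B(w)$ meets $\D$, and so
$tB'(w)\subset\D$. In case $w\notin W$ this gives $k_t(w)>1\geq k(w)$. Thus
$k_t\geq k$ at all neighbors of $v$, and Lemma~\ref{lemMax} gives equality. In
particular all neighbors belong to $W$. Repeating the argument, we find that
the finite set $W$ contains all vertices of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHyp}]
Apply Lemma~\ref{lemSchwarz} with $U=s\D$ and $U'=\D$, where $s<1$. The set $W$
is finite because only finitely many centers lie in $s\D$. Letting $s\to1$, we
get $\tilde r_{\rm hyp}\leq r_{\rm hyp}$ at every vertex, and equality follows
by symmetry.

Choose an orientation preserving isometry of $\D$ which maps one disc $B(v)$
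and one of its black vertices to their partners. By \eqref{eqAngle}
and~\eqref{eqCurv}, corresponding arcs of the two flowers at $v$ have the same
hyperbolic length. So the isometry matches all black vertices of $v$, and hence
all petals. The same reasoning now applies at the neighbors of $v$, and
inductively at all vertices.
\end{proof}

\section{Rigidity in the Euclidean plane}\label{secEuc}

The angle bound enters only through the following lemma, whose short proof is
given in Appendix~\ref{secApp}.

\begin{lemma}\label{lemFinite}
In Theorem~\ref{thmEuc}, condition {\rm(a)} implies condition {\rm(b)}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmEuc}]
Assume (b). It suffices to show that $\tilde r/r$ takes the same value at both
ends of an arbitrary edge $[v_0,v_1]$. For then all corresponding kites are
similar with one common factor, and the similarity which matches one pair of
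kites matches the adjacent pairs, and so all of them.

Let $p_1,p_2$ be the black vertices of the kite of $[v_0,v_1]$. Let $[v_0,v_2]$
be the other edge at $v_0$ whose kite contains $p_2$, and let $p_3$ be its
second black vertex. The points $p_1,p_2,p_3$ are distinct and lie on
$\partial B(v_0)$ in the same cyclic order as their partners on
$\partial\widetilde B(v_0)$. Let $M$ be the M\"obius transformation with
$M(\tilde p_j)=p_j$, and put $B'(v)=M(\widetilde B(v))$. Then $B'(v_0)=B(v_0)$.
As a petal is determined by its arc and its angle, also $B'(v_1)=B(v_1)$ and
$B'(v_2)=B(v_2)$.

If $M(\infty)=\infty$, then $M$ is a similarity, so
$\tilde r(v_0)/r(v_0)=\tilde r(v_1)/r(v_1)$ as desired. We assume
$M(\infty)\neq\infty$ and derive a contradiction. Consider
\[
\sigma(v)=r(v)\,k_\C(B'(v)).
\]
If $B'(v)$ is bounded, with radius $r'(v)$, then $\sigma(v)=r(v)/r'(v)$.
Otherwise $\sigma(v)\leq0$. We have $\sigma(v_0)=\sigma(v_1)=\sigma(v_2)=1$.
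Lemma~\ref{lemMax}, applied after scaling the discs $B'$ by the factor
$\sigma(v)$, shows:
\begin{equation}\label{eqStrong}
\parbox{0.85\textwidth}{if $\sigma(v)>0$, then $v$ has neighbors with larger
and with smaller values of $\sigma$, unless $\sigma$ equals $\sigma(v)$ at all
its neighbors.}
\end{equation}

\smallskip\noindent
\emph{Step 1: $\sigma(v)\to\infty$ as $|c(v)|\to\infty$.}
Let $U'$ be the open disc of radius $1$ about $M(\infty)$. By (b) we have
$B'(v)\subset U'$ for all $v$ outside a finite set $X$. Choose $R_0$ such that
the discs $B(v)$, $v\in X$, lie in $\{|z|<R_0\}$. Take a vertex $v$ with
$R:=|c(v)|-R_0>0$, and let $U$ be the open disc of radius $R$ about $c(v)$.
This disc contains only finitely many centers and meets no $B(w)$ with
$w\in X$. So Lemma~\ref{lemSchwarz} applies.

Among the discs in $U'$ with a given hyperbolic radius, the concentric one has
the largest Euclidean radius. If $r(v)<R$, the lemma therefore gives
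$r'(v)\leq r(v)/R$. If $r(v)\geq R$, the same inequality holds because
$r'(v)<1$. In both cases $\sigma(v)\geq|c(v)|-R_0$.

\smallskip\noindent
\emph{Step 2: the sets $V_+=\{\sigma>1\}$ and $V_-=\{\sigma<1\}$ are
connected.}
By Step~1, the complement of $V_+$ is finite. If $V_+$ had a finite component,
then by~\eqref{eqStrong} the maximum of $\sigma$ on it would spread from
neighbor to neighbor over the infinite graph $G$, which is absurd. So all
components of $V_+$ are infinite. There is only one such component, since the
boundaries of the faces meeting $\{|z|>R\}$ form a connected subgraph which,
for large $R$, lies in $V_+$ and contains all but finitely many vertices.

The components of $V_-$ are finite. By~\eqref{eqStrong} again, the minimum of
$\sigma$ on such a component cannot be positive. So each of them meets
\[
\{v:\sigma(v)\leq0\}=\{v: M^{-1}(\infty)\in\widetilde B(v)\}.
\]
This subset of $V_-$ is connected by Lemma~\ref{lemConn}. Hence $V_-$ is
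connected.

\smallskip\noindent
\emph{Step 3: planarity.}
Call a vertex with $\sigma=1$ \emph{flat} if $\sigma=1$ at all its neighbors,
and \emph{regular} otherwise. By~\eqref{eqStrong}, every regular vertex is
adjacent to both $V_+$ and $V_-$.

Suppose that flat vertices exist, and let $T$ be a component of the set of flat
vertices. It is finite by Step~1, and its neighbors outside $T$ are regular.
Form the convex hull of the centers of $T$ and of these neighbors.
By~\eqref{eqConvex} it is a polygon which contains the centers of $T$ in its
interior. It has at least three corners, so $T$ is adjacent to three regular
vertices.

If there are no flat vertices, then $v_0,v_1,v_2$ are regular. In this case we
add to $G$ the black vertex $p_2$ and the three sides of kites which join it to
$v_0,v_1,v_2$. The graph remains planar, and we put $T=\{p_2\}$.

In both cases a planar graph contains three disjoint connected sets $V_+$,
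$V_-$, $T$ and three further vertices, each of which is adjacent to all three
sets. This is a $K_{3,3}$ minor, which is impossible.
\end{proof}

\section{Convergence of discrete conformal maps}\label{secConv}

As in~\cite[Section~6]{Bu}, we use that the quotient of the radii is
subharmonic, and as in~\cite{RS}, we use the compactness of quasiconformal
maps. The standard Caccioppoli inequality then estimates
$\bar\partial f_n^\Diamond$ directly. Throughout this section we make the
assumptions of Theorem~\ref{thmConv}, write $f_n=f_n^\Diamond$, and denote by
$C$ constants which depend only on $q$.

Each half-kite is similar to a triangle with vertices $0$, $1$, $x+iy$, where
$0\leq x\leq1$ and $1/(2q)\leq y\leq q/2$. These triangles form a compact
family of non-degenerate triangles. Hence the three sides of a half-kite are
comparable, $\sin\alpha_e\geq1/C$, and the maps $f_n$ and $f_n^{-1}$ are
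$K$-quasiconformal with $K=K(q)$.

A compact connected subset of $D$ containing $p_0$ meets $\mathscr S_n$ by
(iii) and, for large $n$, misses $\partial\mathscr S_n$ by (ii). Therefore each
compact subset of $D$ lies in the interior of $\mathscr S_n$ for large $n$. The
same holds for $\widetilde D$ and $\widetilde{\mathscr S}_n$, by considering
compact connected sets which contain all points $f_n(p_0)$.

\begin{lemma}\label{lemDbar}
For every compact $A\subset D$ we have
$\int_A|\bar\partial f_n|^2=O(\delta_n^2)$.
\end{lemma}

\begin{proof}
We drop the index $n$ from the radii and put $u=\tilde r/r$.
By~\eqref{eqAngle}, the angle at $c(v)$ of a half-kite of $e=[v,w]$ is a
function of $x=\log(r(w)/r(v))$ with derivative
$\sin\alpha_e/(2\cosh x-2\cos\alpha_e)$. Let $\mu_e$ be the mean value of this
derivative between $x$ and $\tilde x=\log(\tilde r(w)/\tilde r(v))$. As the
derivative is even in $x$, the number $\mu_e$ does not depend on the direction
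of $e$. Also $1/C\leq\mu_e\leq C$. At an interior vertex $v$, the difference of
the two angle sums is $\sum_w\mu_{[v,w]}\log(u(w)/u(v))=0$. Since
$\log t\leq t-1$, it follows that
\begin{equation}\label{eqSub}
\sum_w\mu_{[v,w]}\,(u(w)-u(v))\geq0 .
\end{equation}

Fix an $L$-Lipschitz function $\eta$ with compact support in $D$ which equals
$1$ near $A$, and regard it as a function on the centers. For large $n$ it
vanishes at all boundary vertices and, by (i), equals $1$ on all kites meeting
$A$. Let $d_e$ denote the difference along $e=[v,w]$. We have the identity
\[
(d_e(\eta u))^2-u(v)u(w)(d_e\eta)^2=d_eu\cdot d_e(\eta^2u).
\]
Multiply by $\mu_e$ and sum over all edges. Summation by parts
and~\eqref{eqSub} show that the right hand side has a non-positive sum. As
$(d_e\eta)^2\leq CL^2r(v)r(w)$, and as the kite of $e$ in
$\widetilde{\mathscr C}_n$ has area $\tilde r(v)\tilde r(w)\sin\alpha_e$, we
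obtain
\[
\sum_e(d_e(\eta u))^2\leq CL^2\sum_{e=[v,w]}\tilde r(v)\tilde r(w)
\leq CL^2\area(\widetilde D).
\]

On a half-kite of $e$, the map $f_n$ turns the two sides at the black vertex by
the same angle and stretches them by $u(v)$ and $u(w)$. This gives
$|\bar\partial f_n|=|d_eu|/(2\sin\alpha_e)$. Each kite of $\mathscr C_n$ has
area at most $\delta_n^2$, so
$\int_A|\bar\partial f_n|^2\leq CL^2\area(\widetilde D)\,\delta_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConv}]
A uniformly bounded sequence of $K$-quasiconformal maps on a domain has a
locally uniformly convergent subsequence, and the limit is either constant or a
$K$-quasiconformal homeomorphism onto its image
\cite[Chapter~II, \S5]{LV}. Exhausting $D$ and $\widetilde D$ by subdomains, we
may thus assume that $f_n\to f$ in $D$ and $f_n^{-1}\to g$ in $\widetilde D$
locally uniformly, where each of $f$ and $g$ is constant or injective. By
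Lemma~\ref{lemDbar} and Weyl's lemma, $f$ is holomorphic.

We have $g(f(z))=z$ whenever $f(z)\in\widetilde D$. By (iii) this applies to
all $z$ near $p_0$, so neither $f$ nor $g$ is constant. For $z\in D$, the image
under $f$ of a small circle about $z$ winds around $f(z)$. The same is then
true for $f_n$ with $n$ large, so $f(z)$ is a value of $f_n$. Thus
$f(D)\subset\widetilde D$, and likewise $g(\widetilde D)\subset D$. Passing to
the limit in $f_n^{-1}\circ f_n=\mathrm{id}$ and
$f_n\circ f_n^{-1}=\mathrm{id}$, we see that $f:D\to\widetilde D$ is a
conformal homeomorphism with inverse $g$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lemFinite}}\label{secApp}

Consider either of the two patterns. We first show that a point $b$ which lies
on none of its circles belongs to at most $1+\pi/\alpha_0$ discs. By
Lemma~\ref{lemConn} it suffices to bound the number $m$ of vertices of a finite
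subtree of $G$ inside $N(b)$.

Send $b$ to $\infty$ by a M\"obius transformation, so that the discs of this
tree become exteriors of circles. For an edge $e=[v,w]$ of the tree, the two
complementary bounded discs also meet at the exterior angle $\alpha_e$. Hence
the central half-angles of the two arcs bounding their intersection add up to
$\pi-\alpha_e$. The images of $\partial B(v)\cap B(w)$ and
$\partial B(w)\cap B(v)$ are the complementary arcs, so their half-angles add
up to $\pi+\alpha_e$. On each circle the arcs of different petals do not
overlap, and their half-angles add up to $\pi$. Summation over the $m-1$ edges
of the tree gives $(m-1)(\pi+\alpha_0)\leq m\pi$, that is,
$m\leq1+\pi/\alpha_0$.

Now suppose that infinitely many distinct discs $B(v_j)$ contain points $z_j$
of a fixed compact set. The kites are locally finite, so $|c(v_j)|\to\infty$.
Along a subsequence, $z_j\to z$ and $c(v_j)/|c(v_j)|\to\omega$. The disc
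$B(v_j)$ contains the disc about $c(v_j)$ whose boundary passes through $z_j$.
Consequently, each point $b$ of the half-plane
$\operatorname{Re}((b-z)\bar\omega)>0$ lies in infinitely many $B(v_j)$. There
are only countably many circles, so we can choose such a $b$ on none of them.
This contradicts the bound above. \qed

\end{document}
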